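# Bounds on weighted two particle Green's functions from the CPA

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weighted two particle Green's functions of Schwabe and Elliott rest on the coherent potential approximation (CPA), whose error is in general unknown. We show that, with weights favoring the component of lowest potential, they are rigorous lower bounds on the exact averages, in imaginary time and at all energies below the band edges. This holds in every dimension and for any concentration and disorder strength, provided the hopping is unfrustrated and both particles prefer the same component. The formulas are extended to any number of components and to cells of any size. Along nested cells they increase strictly to the exact value, while periodic supercell averages decrease to it. For the polarizability below the gap the bracket closes exponentially, uniformly in the disorder. Both ordering conditions are shown to be needed, and an error bound is given which holds without them. For proportional bands the exact weights are also found inside the absorption spectrum.

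## I. Introduction

The response of a substitutional alloy is determined by configurational averages of products of Green's functions, which can rarely be evaluated exactly. The standard substitute is the CPA of Soven [1] and Taylor [2], analyzed in Ref. [3] and reviewed in Ref. [4]. Its two particle version is due to Velický [5]. Schwabe and Elliott [6], in a paper referred to below as **I**, resolved the two particle function of a binary alloy into the contributions of its components and found the weights in closed form.

The CPA becomes exact at infinite coordination number [7], and corrections to it can be built from cells [8], momentum space clusters [9] or diagrammatic expansions [10,11]. As far as we know, none of these methods determines the sign of the error of a two particle function on a given lattice, or guarantees that the corrected result is better than the uncorrected one. In the theory of composite media, by contrast, rigorous bounds accompany the effective medium formulas [12].

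The present paper supplies such bounds for the weighted functions. Under the conditions stated in section IV, the result of **I** is the first member of a strictly increasing sequence of closed expressions which converges to the exact average. Averages over periodic supercells, which are common in numerical work [13], approach the same value from above.

The closest earlier work is that of Neu and Speicher [14]. They showed that the unweighted CPA functions of one band are exact for a model whose site energies are free in the sense of Voiculescu [15]. We take over their idea, extend it to weights, two bands and cells, and compare the resulting model with the true alloy term by term. A different comparison of free and classical independence was found by Heinävaara [16]. His classical object is a sum of two commuting variables, so it does not cover a Hamiltonian with both hopping and a random potential.

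Section II sets up the single particle theory, and section III derives the weighted two particle functions. The bounds are proved in section IV. Section V applies them to susceptibilities and absorption and gives the exact weights for proportional bands. Section VI discusses the scope of the results.

## II. Single particle properties

Each site $x$ of the lattice $\mathbb Z^d$ is occupied independently by a component $s_x\in\{1,\dots,m\}$, with probabilities $c_1,\dots,c_m>0$. A function $f(s)$ also denotes the operator $\sum_x f(s_x)|x\rangle\langle x|$. The Hamiltonian and resolvent of band $\lambda=a,b$ are

$$H_\lambda=-J_\lambda+v_\lambda,\qquad G_\lambda=(z_\lambda-H_\lambda)^{-1}. \tag{1}$$

The potential $v_\lambda(s)$ is real. The hopping matrix $J_\lambda$ is Hermitian and translationally invariant, has zero diagonal, and has finite range $r$ in the maximum norm. In interband problems $H_b$ describes the hole, so it is minus the valence band Hamiltonian.

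It is convenient to generate the components from independent variables $p_{x,j}\in\{0,1\}$, $1\le j<m$, through

$$\mathbf 1[s_x\le j]=p_{x,j}\,p_{x,j+1}\cdots p_{x,m-1},\qquad
\langle p_{x,j}\rangle=\rho_j=\frac{c_1+\dots+c_j}{c_1+\dots+c_{j+1}} . \tag{2}$$

The product of the means telescopes to $c_1+\dots+c_j$, as required. We call $\ell=(x,j)$ a *letter* and write $\rho_\ell=\rho_j$. Every function of one site decomposes as

$$f(s_x)=f(m)+\sum_{j<m}\,[f(j)-f(j+1)]\;p_{x,j}\cdots p_{x,m-1}. \tag{3}$$

We tile the lattice with cubic cells of odd side $L$, one of them centered at the origin, and suppress the band index for now. The molecular CPA [8] uses a self energy $\Sigma$ which is block diagonal in the cells. Let $\bar G=(z+J-\Sigma)^{-1}$ and let $F$ be its block diagonal part. The self consistency condition is

$$\langle g\rangle=F,\qquad g=(F^{-1}+\Sigma-v)^{-1}. \tag{4}$$

For $L=1$ this is the ordinary CPA. Since $g=F+FTF$ with $T=(v-\Sigma)[1-F(v-\Sigma)]^{-1}$, equation (4) is equivalent to $\Sigma=\langle v\rangle+\langle(v-\Sigma)FT\rangle$. For large $|z|$ one has $F=O(1/z)$, so the right side is a contraction of the ball $\|\Sigma-\langle v\rangle\|\le1$. Its fixed point is the physical solution. As usual, CPA quantities at other energies are defined by analytic continuation.

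We next construct an operator model for which (4) is exact, following Refs. [14,15]. Let $\mathcal H_C$ be the space of functions of the variables $p_\ell$ in cell $C$, with scalar product $\langle \bar f f'\rangle$, and let $\mathcal H_C^0$ be the subspace of zero mean. Define

$$\mathcal F=\mathbb C\,\Omega\;\oplus\;\bigoplus_{n\ge1}\;\bigoplus_{C_i\ne C_{i+1}}\mathcal H^0_{C_1}\otimes\cdots\otimes\mathcal H^0_{C_n}, \tag{5}$$

where $\Omega$ is a unit vector. Let $\mathcal F_C$ be spanned by $\Omega$ and the tensors with $C_1\ne C$. Identifying $1\otimes\psi$ with $\psi$ gives $\mathcal F=\mathcal H_C\otimes\mathcal F_C$, and a function of cell $C$ acts on $\mathcal F$ by multiplying the first factor.

Functions of one cell keep all their algebraic relations, while functions of different cells no longer commute. The Hamiltonians (1) become self-adjoint operators on $\ell^2(\mathbb Z^d)\otimes\mathcal F$. We write $\langle\cdot\rangle_L$ for the expectation in $\Omega$.

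Call $f_1\cdots f_n$ a *string* if $f_i\in\mathcal H^0_{C_i}$ and $C_i\neq C_{i+1}$. A string maps $\Omega$ to $f_1\otimes\cdots\otimes f_n$. Two strings therefore obey

$$\langle f'_k\cdots f'_1\,f_1\cdots f_n\rangle_L=\delta_{kn}\prod_{i}\delta_{C_iC'_i}\,\langle f'_if_i\rangle . \tag{6}$$

In particular a nonempty string averages to zero. The right side of (6) is unchanged when the two strings are exchanged. Since strings and constants span all products of cell functions, $\langle\cdot\rangle_L$ is invariant under cyclic permutations.

To expand $G$ in strings, write $G^{-1}=g^{-1}-Y$ with $Y=F^{-1}-\bar G^{-1}$. Then $G=g+gXg$, where $X=Y+YgX$. Inserting $g=F+\delta g$ and using $1-YF=\bar G^{-1}F$ gives

$$G=g+gXg,\qquad X=\sum_{n\ge0}W(\delta g\,W)^n,\qquad W=F^{-1}(\bar G-F)F^{-1}. \tag{7}$$

The series converges in norm for large $|z|$, because $W=O(1)$ and $\delta g=O(z^{-2})$. The matrix $W$ has no diagonal blocks, and $\langle\delta g\rangle=0$ by (4). Every term containing $\delta g$ is thus a sum of nonempty strings, so $\langle G\rangle_L=F+FWF=\bar G$.

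## III. Two particle theory

Let the weight $\mu$ be a matrix supported on a cell $C$ and depending on its configuration, and let $\nu$ belong in the same way to a cell $D$. The choice $\mu=\mu(s_x)|x\rangle\langle x|$, $\nu=\nu(s_y)|y\rangle\langle y|$ gives the weighted functions used in the linear response theory of **I**. We evaluate

$$K_L^{\mu\nu}=\langle\,\mathrm{Tr}\;\mu\,G_a\,\nu\,G_b\,\rangle_L \tag{8}$$

by inserting (7) for both resolvents.

A term with only one factor $X$ requires $C=D$. The block $X_{CC}$ consists of nonempty strings which begin and end outside $C$. By cyclicity the other factors combine into one function of $C$. Splitting that function into its mean and its fluctuation leaves only nonempty strings, so the term vanishes.

The term with two factors $X$ is $\langle\mathrm{Tr}\,Q_\mu X_aQ_\nu X_b\rangle_L$, where $Q_\mu=g_b\mu g_a$ and $Q_\nu=g_a\nu g_b$. We split both $Q$ in the same way. Any contribution containing the fluctuation of $Q_\nu$ consists of nonempty strings. So does the contribution containing only the fluctuation of $Q_\mu$, once $X_b$ is moved to the front. Both $Q$ may therefore be replaced by their means.

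Equation (6) then pairs the factors $\delta g$ of $X_a$ and $X_b$ into a ladder. For a block diagonal matrix $Z$, let $\mathcal WZ$ be the block diagonal part of $W_aZW_b$, and let $\mathcal VZ=\langle\delta g_a\,Z\,\delta g_b\rangle$. The result is

$$K_L^{\mu\nu}=\langle\mathrm{Tr}\,\mu g_a\nu g_b\rangle+\mathrm{Tr}\Big\{\langle g_b\mu g_a\rangle\;\mathcal W(1-\mathcal V\mathcal W)^{-1}\langle g_a\nu g_b\rangle\Big\}. \tag{9}$$

All averages on the right involve a single cell, and a Fourier transformation over the cells reduces the inversion to that of a finite matrix. We have derived (9) for large $|z_a|$ and $|z_b|$. The expression (8) is analytic off the spectra and hence equals its continuation.

For $L=1$ all blocks are numbers. Define

$$\kappa=\langle g_ag_b\rangle,\qquad \xi_\mu=\frac{\langle\mu g_ag_b\rangle}{\kappa},\qquad A_k=\sum_ye^{-iky}\,\bar G_a(0,y)\bar G_b(y,0).$$

Then $\mathcal V=\kappa-F_aF_b$ and $\mathcal W=(A_k-F_aF_b)/(F_aF_b)^2$, and the Fourier transform of (9) is

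$$K^{\mu\nu}_1(k)=\xi_\mu\xi_\nu\,\frac{A_k}{1-\Lambda A_k}+\kappa\,(\xi_{\mu\nu}-\xi_\mu\xi_\nu),\qquad \Lambda=\frac1{F_aF_b}-\frac1\kappa . \tag{10}$$

Here $\xi_{\mu\nu}$ is formed with the product $\mu(s)\nu(s)$, and $\Lambda$ is Velický's vertex.

In the binary alloy of **I**, component $A$ has concentration $c$ and potential $V$, and $B$ has potential zero. Equation (4) implies $\langle vg\rangle=\Sigma F$, so $cg^A=F\Sigma/V$ and $(1-c)g^B=F(V-\Sigma)/V$. Using also $g^A-g^B=Vg^Ag^B$, one finds

$$\xi_A=\frac{(1-c)\Lambda}{(V_a-\Sigma_a)(V_b-\Sigma_b)},\qquad \xi_B=\frac{c\Lambda}{\Sigma_a\Sigma_b},\qquad \kappa\,\xi_A\xi_B=\frac{\Lambda F_aF_b}{V_aV_b}. \tag{11}$$

These are the two weights and the diagonal correction of **I**. The functions of that paper are thus exactly the averages $\langle\cdot\rangle_1$.

## IV. Comparison with the exact average

Besides $\langle\cdot\rangle$ and $\langle\cdot\rangle_L$ we use the supercell average $\langle\cdot\rangle^{\rm per}_L$. In it the central cell is occupied at random and its configuration is repeated periodically over the infinite lattice.

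### A. Average of a word

Consider a *word* $\pi=p_{\ell_n}\cdots p_{\ell_1}$, in which letters may repeat. Its exact average is the product of $\rho_\ell$ over the distinct letters. Its supercell average is the same product over the letters which are distinct modulo $L$.

We now express $\langle\pi\rangle_L$ as a probability. For $L=1$ and a binary alloy, its positivity also follows from the Boolean cumulant formula of Refs. [17]. The device of reading an operator product as a Markov chain is familiar from Hecke algebras [18].

Put $u_\ell=(p_\ell-\rho_\ell)/(1-\rho_\ell)$, and $u_S=\prod_{\ell\in S}u_\ell$ for a set $S$ of letters in one cell $C$. The $u_S$ form an orthogonal basis of $\mathcal H_C$. Since $p_\ell u_\ell=p_\ell=\rho_\ell+(1-\rho_\ell)u_\ell$,

$$p_\ell\,u_S=\rho_\ell\,u_{S\setminus\{\ell\}}+(1-\rho_\ell)\,u_{S\cup\{\ell\}} . \tag{12}$$

We picture the basis vector $u_{S_1}\otimes\cdots\otimes u_{S_k}$ of $\mathcal F$ as a stack of nonempty layers with $S_1$ on top. Adjacent layers belong to different cells, and $\Omega$ is the empty stack.

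Mark each position $i$ of the word independently, with $-$ (probability $\rho_{\ell_i}$) or with $+$. Starting from the empty stack, let step $i$ act as follows.

1. If the stack is empty or its top layer does not belong to the cell of $\ell_i$, put an empty layer of that cell on top.
2. Add $\ell_i$ to the top layer if the mark is $+$. Remove it, if present, if the mark is $-$.
3. Discard the top layer if it is empty.

By (12), $\langle\pi\rangle_L$ is the probability that the stack is empty after step $n$.

This event has a description which does not mention the stack. A *linking* assigns to every $+$ position $i$ a later $-$ position $e(i)$ with the same letter. Several positions may share an end point. Two arcs $(i,e(i))$ and $(i',e(i'))$ *cross* if $i<i'<e(i)<e(i')$. We claim that

$$\langle\pi\rangle_L=\mathrm{Prob}\,\{\text{there is a linking in which no two arcs from different cells cross}\}. \tag{13}$$

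For a $+$ position $i$, call the layer which receives $\ell_i$ the layer of $i$. Let $d(i)$ be the first later step which removes $\ell_i$ from that layer, with $d(i)=\infty$ if there is none. The final stack is empty exactly when all $d(i)$ are finite.

Suppose first that they are finite. Then $d$ is a linking. Assume $i<i'<d(i)<d(i')$ with letters from different cells. The layer of $i'$ is on top at step $i'$, so it lies above the layer of $i$, and it persists until step $d(i')$. The layer of $i$ then cannot be on top at step $d(i)$, which is a contradiction. Hence $d$ has no forbidden crossing.

Suppose conversely that $e$ is a linking without forbidden crossings. We show that $d(i)\le e(i)$ for every $+$ position $i$. If not, choose a violation with the smallest value $j=e(i)$. Just before step $j$ the layer of $i$ still exists. It is not on top, since otherwise step $j$ would remove $\ell_i$.

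The layer directly above it belongs to another cell and was created after step $i$. It contains a letter last inserted at some step $i'$ with $i<i'<j$, so $d(i')\ge j$. The arcs of $i$ and $i'$ carry different letters and may not cross, so $e(i')<j$. Then $i'$ is a violation with a smaller end point. This contradiction proves (13).

Now let $L'$ be an odd multiple of $L$, so that each $L'$ cell is a union of $L$ cells. Fewer crossings are forbidden for $L'$, so the event in (13) grows. If no crossing is forbidden, a linking exists exactly when the last occurrence of each letter is marked $-$. The probability of this is $\langle\pi\rangle$. Identifying letters modulo $L'$, and then modulo $L$, only removes factors $\rho_\ell<1$. Therefore

$$0\le\langle\pi\rangle_L\le\langle\pi\rangle_{L'}\le\langle\pi\rangle\le\langle\pi\rangle^{\rm per}_{L'}\le\langle\pi\rangle^{\rm per}_{L}\le1 . \tag{14}$$

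All five averages coincide if the word lies in one $L$ cell.

Suppose that $\pi$ contains a subsequence $\ell,\ell',\ell,\ell'$ with $\ell\neq\ell'$. Read in the order of the steps, the occurrences of these two letters then form at least four alternating runs. Mark with $+$ the final members of the fourth last and third last runs, and mark all other positions with $-$. Linkings exist for this marking, and in each of them the two arcs cross. The probability (13) thus increases *strictly* when the cells of $\ell$ and $\ell'$ are merged, or when all crossings are allowed. If $\pi$ has no such subsequence, no forbidden crossing can occur and $\langle\pi\rangle_1=\langle\pi\rangle$.

### B. Upper and lower bounds

We now assume that in both bands

$$J_\lambda(x,y)\ge0,\qquad v_\lambda(1)\le v_\lambda(2)\le\dots\le v_\lambda(m). \tag{15}$$

The first condition holds for nearest neighbor hopping with positive electron and hole masses at $k=0$. For a single band the second is only a labeling of the components. For two bands it says that electron and hole prefer the same components, which is the case called anti-parallel disorder in **I**. With $w_\lambda=\sum_yJ_\lambda(0,y)=\|J_\lambda\|$, the lower edge of the alloy spectrum is $E_\lambda=v_\lambda(1)-w_\lambda$.

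Let $\mathcal O$ be any finite product of factors of the following kinds:

- propagators $e^{-tH_\lambda}$ with $t>0$, or $(H_\lambda-z)^{-1}$ with real $z<E_\lambda$;
- weights $\mu(s)$ with $\mu(1)\ge\dots\ge\mu(m)\ge0$;
- nonrandom bounded matrices of finite range with nonnegative elements, such as $|y\rangle\langle y|$.

Denote the exact, CPA and supercell averages of a fixed matrix element $\mathcal O(x,x')$ by $M$, $M_L$ and $M^{\rm per}_L$. The weighted two particle functions at real $z_\lambda<E_\lambda$ are of this type, since the signs of the two resolvents cancel.

We expand each propagator in the hopping,

$$(H-z)^{-1}=\sum_{n\ge0}\frac1{v-z}\Big(J\frac1{v-z}\Big)^n,\qquad
e^{-tH}=\sum_{n\ge0}\int e^{-t_0v}Je^{-t_1v}\cdots Je^{-t_nv}\,dt_1\cdots dt_n , \tag{16}$$

where the $t_i$ are nonnegative and sum to $t$. Both series converge in norm, for every configuration and in the operator model. Every site factor is a nonnegative, nonincreasing function of $s$, so its coefficients in (3) are nonnegative. Consequently

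$$M=\sum_\pi a_\pi\langle\pi\rangle,\qquad a_\pi\ge0, \tag{17}$$

and $M_L$ and $M_L^{\rm per}$ have the same expansion with the same coefficients. The sum $\sum_\pi a_\pi$ is finite, being the value of $\mathcal O(x,x')$ in the pure crystal of component 1.

Inserting (14) we arrive at the main result. *Under the conditions (15), for every product $\mathcal O$ of the above form and all odd $L,L'$ with $L$ dividing $L'$,*

$$M_1\le M_L\le M_{L'}\le M\le M^{\rm per}_{L'}\le M^{\rm per}_{L}, \tag{18}$$

*and both bounds tend to $M$ as $L\to\infty$. Suppose in addition that $M>0$, and that one propagator in $\mathcal O$ has a nonconstant potential and a hopping which connects the lattice. Then $M_L<M_{L'}<M$ whenever $L<L'$.*

The limit follows from (17) by dominated convergence, since each word eventually lies in the central cell.

For strictness, choose sites $y,y'$ in the same $L'$ cell but in different $L$ cells. Take a nonvanishing term of the expansion. Replace the walk of the distinguished propagator by one with the same end points which visits $y,y',y,y'$ in this order. Its site factors are nonconstant, so by (3) each of them contains the letter with $j=m-1$ in a term with positive coefficient. Some word with $a_\pi>0$ therefore has the alternating subsequence considered after (14), and $M_L<M_{L'}$. Choosing $y,y'$ in different $L'$ cells gives $M_{L'}<M$.

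For a binary alloy, (18) applies directly to the unweighted function of **I** and to the functions weighted once or twice with component 1. The remaining weighted functions are sums and differences of these three, so they are enclosed on both sides as well.

### C. Alloys without ordering

Neither the ordering of the potentials nor that of the weights can be dropped from (18). Take a binary alloy, with $p$ the projector on component 1 and $\rho$ its concentration. Let $H_a=-J-\alpha p$ with $J\neq0$ real and $\alpha>0$, and let $H_b=-\gamma p$.

In a Taylor expansion in $t$, the CPA differs from the exact average only through words with an alternating subsequence. On a closed walk from the origin this requires four letters and four hops, and with exactly four hops the walk is $0\to y\to0\to y\to0$. By (13),

$$\langle p_0p_yp_0p_y\rangle-\langle p_0p_yp_0p_y\rangle_1=\rho^2(1-\rho)^2 .$$

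The leading contributions to $(e^{-tH_a}e^{-tH_b})(0,0)$ come from $pJpJpJpJ$ and $JpJpJpJp$ in the first exponential, and from $JpJpJpJ$ multiplied by the linear term of the second. With $R=\rho^2(1-\rho)^2\sum_yJ(0,y)^4$ they give

$$M-M_1=2\alpha^3(\alpha+4\gamma)\,R\,\frac{t^8}{8!}+O(t^9). \tag{19}$$

This is negative at small $t$ if $\gamma<-\alpha/4$, a case of parallel disorder. The same count for $[e^{-tH_a}(1-p)](0,0)$, whose weight is increasing, gives $M-M_1=-\alpha^3R\,t^7/7!+O(t^8)$.

The size of the error can still be bounded for arbitrary hopping, potentials and weights. Define an ordered comparison problem by $\tilde J(x,y)=|J(x,y)|$ and

$$\tilde v(s)=v(m)-\sum_{j=s}^{m-1}|v(j+1)-v(j)|,\qquad
\tilde\mu(s)=|\mu(m)|+\sum_{j=s}^{m-1}|\mu(j+1)-\mu(j)| . \tag{20}$$

Elements of nonrandom matrices are replaced by their moduli. Complex energies $z$ are replaced by $\mathrm{Re}\,z$, which must lie below the edge of $\tilde H$. One has

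$$e^{-tv(s)}=e^{-tv(m)}\prod_{j<m}\Big\{1+\big(e^{t[v(j+1)-v(j)]}-1\big)\mathbf 1[s\le j]\Big\}$$

and $|e^u-1|\le e^{|u|}-1$. Writing each resolvent as $\int_0^\infty e^{zt}e^{-tH}dt$, we obtain $|a_\pi|\le\tilde a_\pi$ for every word. Since $\langle\pi\rangle-\langle\pi\rangle_L\ge0$, it follows that

$$|M-M_L|\le\tilde M-\tilde M_L\le\tilde M^{\rm per}_L-\tilde M_L . \tag{21}$$

This bound covers parallel disorder, frustrated hopping and every weighting. Its right side does not involve the exact average.

## V. Applications in linear response theory

### A. Electronic susceptibility

Let local moments at $x$ and $y$ couple to the carriers with strengths $\mu(s_x)$ and $\nu(s_y)$, ordered as in section IV B. Their indirect exchange is determined by

$$\Gamma(t,t')=\big\langle\mu(s_x)\,e^{-tH_a}(x,y)\,\nu(s_y)\,e^{-t'H_b}(y,x)\big\rangle . \tag{22}$$

In an insulator with gap $E_g=E_a+E_b>0$, the static interband susceptibility at zero temperature is a positive multiple of $\int_0^\infty\Gamma(t,t)\,dt$. For a nondegenerate gas in one band, at fixed fugacity and inverse temperature $\beta$, it is a positive multiple of $\int_0^\beta\Gamma(t,\beta-t)\,dt$ with $H_a=H_b$.

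Both integrals preserve (18). Under the conditions (15) the weighted, vertex corrected CPA therefore never overestimates these susceptibilities, at any separation of the moments.

### B. Theory of absorption

Let $\mu(s)$ be the dipole matrix element of component $s$, and let $I(\omega)$ be the joint density of states weighted with these elements. Its Laplace transform and the resonant part of the polarizability are

$$\Phi(t)=\int e^{-t\omega}I(\omega)\,d\omega=\big\langle(\mu e^{-tH_a}\mu e^{-tH_b})(0,0)\big\rangle,\qquad
\chi(\omega)=\int\frac{I(\omega')\,d\omega'}{\omega'-\omega}=\int_0^\infty e^{\omega t}\Phi(t)\,dt , \tag{23}$$

for $\omega<E_g$. Their CPA values follow from (9) by contour integration in $z_a$ and $z_b$. For $L=1$, $\chi$ is minus the function $\Pi$ of **I**.

Assume (15) and $\mu(1)\ge\dots\ge\mu(m)\ge0$, which includes equal dipole elements. Then $\Phi$, $\chi$ and all derivatives of $\chi$ obey (18). So do the moments $\int(\omega_0-\omega)^nI(\omega)\,d\omega$ with $\omega_0=v_a(m)+v_b(m)$, because $v_\lambda(m)-H_\lambda$ is the sum of an admissible weight and $J_\lambda$.

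The width of the bracket is easily estimated. Put $w=w_a+w_b$. The coefficients $a_\pi$ of the terms of $\chi$ with $n$ hops in total sum to

$$\mu(1)^2\int_0^\infty e^{-(E_g+w-\omega)t}\,\frac{(wt)^n}{n!}\,dt=\frac{\mu(1)^2\,w^n}{(w+E_g-\omega)^{n+1}} .$$

A closed walk from the origin needs at least $(L+1)/r$ hops to leave the central cell and return. Shorter walks contribute equally to all three averages. Summing over the longer ones gives

$$0\le\chi-\chi_L\le\chi^{\rm per}_L-\chi_L\le\frac{\mu(1)^2}{E_g-\omega}\left(\frac{w}{w+E_g-\omega}\right)^{(L+1)/r}. \tag{24}$$

The bracket closes exponentially at every frequency below the true gap. The estimate depends neither on the concentrations nor on the potentials of the components $s\ge2$.

### C. Exact weights for proportional bands

The numerical work in **I** concerns a binary alloy whose two bands have the same shape. In that case the weights can be found without approximation, also inside the spectrum and without the conditions (15).

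Let $P$ project on the $A$ sites and let $H_\lambda=-\tau_\lambda J+V_\lambda P$ with real $\tau_\lambda$ and $V_\lambda$. If $\Delta=\tau_bV_a-\tau_aV_b\ne0$, then

$$P=\frac{\tau_bH_a-\tau_aH_b}{\Delta},\qquad
G_aPG_b=\zeta\,G_aG_b+\frac{\tau_aG_a-\tau_bG_b}{\Delta},\qquad \zeta=\frac{\tau_bz_a-\tau_az_b}{\Delta}. \tag{25}$$

The second identity follows from the first and $H_\lambda G_\lambda=z_\lambda G_\lambda-1$. It also holds with the order of $G_a$ and $G_b$ reversed. A similar partial fraction step is applied in **I** to the averaged propagators.

Write $K$, $K^A$ and $K^{AA}$ for the exact averages of the diagonal elements of $G_aG_b$, $PG_aG_b$ and $PG_aPG_b$. Write $F_\lambda$ and $F^A_\lambda$ here for those of $G_\lambda$ and $PG_\lambda$. The averaged diagonal element is the trace per site and is cyclic, so (25) yields

$$K^A=\zeta K+\frac{\tau_aF_a-\tau_bF_b}{\Delta},\qquad K^{AA}=\zeta K^A+\frac{\tau_aF^A_a-\tau_bF^A_b}{\Delta}. \tag{26}$$

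Now define spectral measures by $K=\iint d\sigma(E,E')/[(z_a-E)(z_b-E')]$, and likewise for the weighted functions. By the first identity in (25), a factor $P$ standing between a function of $H_a$ and a function of $H_b$ multiplies the measure by $\zeta(E,E')$. Hence

$$d\sigma^{A}=\zeta\,d\sigma,\qquad d\sigma^{AA}=\zeta^2d\sigma,\qquad d\sigma^{AB}=\zeta(1-\zeta)\,d\sigma,\qquad d\sigma^{BB}=(1-\zeta)^2d\sigma . \tag{27}$$

The rule of **I** that a second weight squares the weighting factor is thus exact for these spectral densities, in any dimension and with a factor independent of the concentration.

If $\Delta=0$ and the bandwidths are nonzero, the two Hamiltonians are proportional. The unweighted absorption spectrum is then a rescaled single particle density of states. The anti-parallel examples of **I** with $V_a=0.8$ and $V_a=3.0$ satisfy this condition, which accounts for the resemblance between one and two particle spectra noticed there.

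### D. Split band limit

For vanishing bandwidth each word in (23) lies on one site. All members of (18) then coincide, in agreement with the limit evaluated in **I**.

Infinite splitting at fixed bandwidth behaves differently. If $v_\lambda(s)\to\infty$ for $s\ge2$, the site factors in (16) tend to positive multiples of $\mathbf 1[s=1]$. These are still nonincreasing and nonconstant, and the limit may be taken term by term because the pure crystal dominates the series. Equations (18) and (24) therefore persist, including the strict inequalities. For connected hopping and $\mu(1)>0$, the single site polarizability stays strictly below the exact one even at infinite splitting.

## VI. Discussion and conclusion

For unfrustrated hopping and ordered potentials and weights, the functions of **I** are lower bounds on those of the true alloy. No small parameter is required. Equation (9) with $L=3,9,27,\dots$ improves on them strictly at every step, and the supercell average bounds the error which remains. The reason is visible in (13): each term of the exact average is a probability, from which the CPA omits the events that force a crossing between different cells.

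The inequalities concern imaginary times, spectral moments and energies below the band edges. They do not compare spectra point by point inside a band, where no such inequality can hold between different spectra of equal total weight. They also say nothing about the conductivity or the exchange oscillations of a degenerate metal. Inside the bands we have obtained only the relations (26) and (27), which reduce the weighted functions exactly to unweighted and single particle ones.

Finally, both sides of (18) involve $m^{L^d}$ cell configurations, so in three dimensions only small cells can be enumerated. It remains open whether the translationally invariant cluster method of Ref. [9] shares the monotonicity found here.
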